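# Quantum-limited tomography of Rydberg atom arrays from snapshots in a single basis

Claude

*Autonomous unpublished manuscript*

## Abstract

Cold atom quantum simulators are usually read out in one fixed basis, and machine learning is widely used to infer the coherences that this readout misses. We give a rigorous and optimal guarantee for this task in Rydberg atom arrays and transverse field Ising models with unknown couplings. One set of $M$ ground-state snapshots estimates every real few-body observable $O$ with leading variance $\mathrm{Var}(O)/M$, exactly as if all $M$ copies had been spent on measuring $O$. For finite-range interactions, the remaining error is $\mathcal O(1/M)$ on average over sites. The bounds are independent of the number of atoms $n$ and require no spectral gap or decay of correlations. For homogeneous arrays, a single snapshot determines the couplings to accuracy $n^{-1/2}$. The method tolerates imperfect preparation and imaging, and on lattices it runs in time linear in $n$ at fixed accuracy.

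## 1 Introduction

Arrays of neutral atoms realize strongly interacting spin models and deliver site-resolved images of their quantum states. Each image, or snapshot, is a sample in the occupation basis. Diagonal correlations are therefore easy to obtain, whereas coherences normally require additional pulses and experimental runs. The review by Schlömer and Bohrdt (2025) describes how machine learning recovers Hamiltonians and wave functions from snapshots, with evidence that is mostly numerical and experimental. Two questions arise:

1. A ground state with positive amplitudes is fixed by its snapshot distribution, but that distribution has $2^n$ entries. How many snapshots are needed to find its off-diagonal observables, in particular at a phase transition?
2. An observable can always be measured in its own eigenbasis. How much precision is lost when it is inferred from occupation data instead?

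Neural-network tomography from a single basis was introduced by Torlai et al. (2018) and applied to a Rydberg simulator by Torlai et al. (2019). For the critical Ising chain, Sehayek et al. (2019) found numerically that the data needed for a fixed relative energy error grow linearly with $n$. Off-diagonal quantities have also been inferred by supervised training (Xiao et al., 2022) and from calibrated equations of state (Ren et al., 2026).

Rigorous results have needed further assumptions or measurements. Yang et al. (2024) construct neural representations under a decay condition on conditional correlations. Huang et al. (2024) assume a bounded relaxation time and measure outside the occupation basis. Rouzé and Stilck França (2024) learn site-averaged properties from few copies, also with non-diagonal measurements. Classical shadows (Huang et al., 2020) apply to every state. They use random local bases, and have variance $3^s-\langle O\rangle^2$ per shot for a Pauli operator of weight $s$.

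Here we answer both questions for uniformly driven arrays. We construct an estimator $\widehat O$ from occupation snapshots $z_1,\dots,z_M$ of the ground state, such that

$$
\widehat O=\langle O\rangle+\frac1M\sum_{m=1}^M \mathcal Y(z_m)+R,\qquad \mathbb E\,\mathcal Y=0,\qquad \mathbb E\,\mathcal Y^2=\langle O^2\rangle-\langle O\rangle^2 . \tag{1}
$$

The remainder $R$ is bounded in Table 1. The same data serve all real observables, whether or not they commute. For real Pauli operators, the leading variance is $1-\langle O\rangle^2$, without the factor $3^s$. To our knowledge, this is the first guarantee of this kind that is uniform in both system size and gap.

**Table 1.** Remainder in Eq. (1) for observables of fixed weight and norm, averaged over their positions.

| Unknown couplings | Bound on $\mathbb E\lvert R\rvert$ |
|---|---|
| Any graph, bounded total strength per site | $\mathcal O(M^{-1/2})$ |
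| Van der Waals decay in two dimensions, every bond unknown | $\mathcal O(M^{-2/3})$ |
| Bounded degree, every bond unknown | $\mathcal O(M^{-1})$ |
| Homogeneous array with a fixed number of parameters | $\mathcal O(M^{-1}n^{-1/4})$ |

Section 2 develops the estimator, proves Eq. (1) (Theorem 3), and shows that its leading term is optimal. Section 3 treats experimental imperfections and computational cost.

## 2 Data analysis

We first bound the amplitude ratios of the ground state (Sec. 2.1) and explain how such ratios give access to coherences (Sec. 2.2). We then learn the ratios from data (Sec. 2.3) and combine the two steps (Sec. 2.4).

### 2.1 Rydberg atom arrays

Consider $n$ spins with Pauli operators $X_k,Y_k,Z_k$ and Hamiltonian

$$
H_\theta=-\sum_k X_k+V_\theta,\qquad V_\theta=\sum_k\theta_kZ_k+\sum_{j<k}\theta_{jk}Z_jZ_k . \tag{2}
$$

A Rydberg Hamiltonian with uniform Rabi frequency $\Omega$ takes this form in units of $\Omega/2$, up to a constant. We write $\theta_{kj}=\theta_{jk}$.

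The unknown vector $\theta$ lies in a known compact convex set $\Theta$, on which $|\theta_k|\le J_{kk}$ and $|\theta_{jk}|\le J_{jk}=J_{kj}$. The couplings may have either sign, and the graph is arbitrary. Set

$$
\lambda=\max_k\sum_jJ_{jk},\qquad \kappa=1+2\lambda .
$$

For an integer $D\ge1$, let $\mathcal N_k$ consist of the $D$ sites $j\ne k$ with the largest $J_{jk}$, or all of them if there are fewer. The strength of the remaining interactions is

$$
\tau_D=\max_k\sum_{j\notin\mathcal N_k\cup\{k\}}J_{jk}.
$$

By the Perron–Frobenius theorem, $H_\theta$ has a unique ground state $\psi_\theta$, whose amplitudes are strictly positive. Its energy is $E(\theta)$. The experiment prepares independent copies of a state $\rho$ with excess energy per site

$$
\eta=\big[\operatorname{tr}\rho H_\theta-E(\theta)\big]/n .
$$

The ground state is the case $\eta=0$. Snapshots $z\in\{\pm1\}^n$ follow the distribution $p(z)=\langle z|\rho|z\rangle$.

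**Amplitude ratios.** Let $z^k$ and $z^T$ denote $z$ with the spin $k$, or the set of spins $T$, flipped. For a positive function $\varphi$, define $r_k(z)=\varphi(z^k)/\varphi(z)$. For $\varphi=\psi_\theta$, the Schrödinger equation reads

$$
\sum_k r_k(z)=V_\theta(z)-E(\theta). \tag{3}
$$

**Lemma 1.** *For every $\theta\in\Theta$, the ratios of $\psi_\theta$ satisfy $\kappa^{-1}\le r_k(z)\le\kappa$.*

*Proof.* Fix $k$, and let $z$ maximize $r_k$, with value $r$. Since $r_k(z^k)=1/r_k(z)$, we have $r\ge1$, and it suffices to prove the upper bound. For $j\ne k$,

$$
r_j(z^k)=r_j(z)\,\frac{r_k(z^j)}{r_k(z)}\le r_j(z).
$$

Subtracting Eq. (3) at $z$ from Eq. (3) at $z^k$ gives $-2\lambda\le 1/r-r$. Hence $r\le1+2\lambda$. ∎

### 2.2 Off-diagonal observables

Call an observable *real* if its matrix $O(z,z')$ in the occupation basis is real and symmetric. This includes every Pauli string with an even number of factors $Y$. The other strings have zero expectation in the ground state.

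For a real observable supported on a set $S$, define

$$
O_\varphi(z)=\frac{(O\varphi)(z)}{\varphi(z)}=\sum_{T\subseteq S}O(z,z^T)\,\frac{\varphi(z^T)}{\varphi(z)} . \tag{4}
$$

This is the local estimator of quantum Monte Carlo, for which second-order error principles are familiar (Assaraf and Caffarel, 2003). We evaluate it on measured snapshots, as Wang et al. (2026) do with learned reference states for Rényi correlators.

Regard functions of $z$ as diagonal operators. The mismatch between $\varphi$ and $\rho$ at site $k$ is measured by

$$
h_k=r_k-X_k,\qquad \delta_k(\varphi)=\operatorname{tr}\rho h_k=\mathbb E_p\,r_k-\operatorname{tr}\rho X_k .
$$

The positivity of $h_k$ is a local form of the inequality of Barta (1937). The next lemma shows that these single-site quantities control all few-body observables, regardless of the distance between their sites.

**Lemma 2.** *Let $\varphi>0$ have ratios in $[\kappa^{-1},\kappa]$, and let $O$ be real and supported on $S$, with $|S|=s$. Set*

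$$
\Gamma=O_\varphi-O,\qquad h_S=\sum_{k\in S}h_k,\qquad K=s(1+\kappa)^s\|O\|.
$$

*Then*

$$
h_k\ge0,\qquad \pm\Gamma\le K h_S,\qquad \Gamma^2\le2K^2h_S . \tag{5}
$$

*Proof.* Write an arbitrary vector as $\phi=\varphi f$, and define

$$
\mathcal E_T=\tfrac12\sum_z\varphi(z)\varphi(z^T)\,|f(z)-f(z^T)|^2 .
$$

Expanding the square gives $\langle\phi|h_k|\phi\rangle=\mathcal E_{\{k\}}\ge0$.

Flip the $t=|T|$ spins of $T$ one at a time, obtaining $z=z^{(0)},\dots,z^{(t)}=z^T$. The ratio bound implies

$$
\varphi(z)\varphi(z^T)\le\kappa^{t-1}\varphi(z^{(i-1)})\varphi(z^{(i)})
$$

at each step. Cauchy–Schwarz along this path gives $\mathcal E_T\le t\kappa^{t-1}\sum_{k\in T}\mathcal E_{\{k\}}$. Summing over $T$,

$$
\sum_{T\subseteq S}\mathcal E_T\le s(1+\kappa)^{s-1}\langle\phi|h_S|\phi\rangle . \tag{6}
$$

From Eq. (4),

$$
(\Gamma\phi)(z)=\sum_{T\subseteq S}O(z,z^T)\,\varphi(z^T)\,[f(z)-f(z^T)] .
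$$

Symmetrizing under $z\leftrightarrow z^T$ yields

$$
\langle\phi|\Gamma|\phi\rangle=\tfrac12\sum_{z,T}O(z,z^T)\,\varphi(z)\varphi(z^T)\,|f(z)-f(z^T)|^2,
$$

whose modulus is at most $\|O\|\sum_T\mathcal E_T$. Moreover, $\sum_TO(z,z^T)^2\le\|O\|^2$ and $\varphi(z^T)\le\kappa^s\varphi(z)$. Cauchy–Schwarz therefore gives $\|\Gamma\phi\|^2\le2\kappa^s\|O\|^2\sum_T\mathcal E_T$. Both remaining claims now follow from Eq. (6). ∎

The bias of $O_\varphi$ is thus linear in the mismatches $\delta_k$. For a model ground state $\psi_{\theta'}$, Eq. (3) expresses their sum as an energy:

$$
\sum_k\delta_k(\psi_{\theta'})=\operatorname{tr}\rho H_{\theta'}-E(\theta'). \tag{7}
$$

We therefore need only a Hamiltonian for which $\rho$ has low energy. Its ground state may have negligible overlap with $\rho$.

### 2.3 Hamiltonian learning

Hohenberg–Kohn arguments show that exact spin correlations determine the couplings (Quintanilla, 2022; Simard et al., 2025). For finite data we need a stable version of this statement. At positive temperature, stability comes from strong convexity of the log-partition function (Anshu et al., 2021). Below we prove a ground-state counterpart for Eq. (2), with constants independent of size and gap.

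**Self-supervised training.** Given $N$ snapshots, let $\hat\theta$ minimize over $\theta'\in\Theta$ the loss

$$
L(\theta')=\frac1N\sum_{m=1}^N\sum_k\frac{\psi_{\theta'}(z_m^k)}{\psi_{\theta'}(z_m)}=\theta'\cdot\hat\mu-E(\theta'). \tag{8}
$$

The second equality is Eq. (3), and $\hat\mu$ lists the empirical means of $Z_k$ and $Z_jZ_k$. The first form is the exponential loss for predicting each spin from the others, as in interaction screening (Vuffray et al., 2016). The second is the Legendre transform of density functional theory (Lieb, 1983). It shows that $L$ is convex.

Define

$$
w_k=\mathbb E\,\delta_k(\psi_{\hat\theta})+\delta_k(\psi_\theta),\qquad \bar w=\frac1n\sum_kw_k ,
$$

where the expectation is over the training data. Let $Q=\sum_k[\delta_k(\psi_{\hat\theta})+\delta_k(\psi_\theta)]$, so that $\mathbb EQ=n\bar w$. Write $a=\hat\theta-\theta$ and $\xi=\mathbb E\hat\mu-\hat\mu$. Every component of $\xi$ has mean square at most $1/N$.

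Combining $L(\hat\theta)\le L(\theta)$ with Eq. (7) gives the upper bound in

$$
2E\Big(\frac{\theta+\hat\theta}2\Big)-E(\theta)-E(\hat\theta)\ \le\ Q\ \le\ 2\eta n+a\cdot\xi . \tag{9}
$$

The lower bound is the variational principle for the midpoint Hamiltonian.

**Stability.** For a coupling vector $a$, let

$$
g_k=a_k+\sum_{j\ne k}a_{jk}Z_j,\qquad \sigma_k=|a_k|+\sum_{j\ne k}|a_{jk}|,\qquad v=\sum_k\sigma_k^2 .
$$

**Lemma 3.** *Let $\theta\ne\theta'$ lie in $\Theta$, with difference $a=\theta'-\theta$ and midpoint $\bar\theta$. Write $\langle\cdot\rangle$ for expectations in $\psi_{\bar\theta}$, and set $u_k=\langle g_k^2\rangle$ and $u=\sum_ku_k$. Then*

$$
2E(\bar\theta)-E(\theta)-E(\theta')\ge\frac{u^2}{48\kappa^3v}, \tag{10}
$$

$$
|a_{jk}|\le\kappa\sqrt{u_k},\qquad |a_k|\le\sqrt{u_k}+\sum_{j\ne k}|a_{jk}|\,|\langle Z_j\rangle| . \tag{11}
$$

*Proof.* Given all other spins, $z_j$ has variance $4/(r_j+1/r_j)^2\ge\kappa^{-2}$, by Lemma 1. Hence $u_k\ge a_{jk}^2/\kappa^2$. The second bound in Eq. (11) follows from $|\langle g_k\rangle|\le\sqrt{u_k}$.

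For Eq. (10), we use a commutator test in the spirit of Bairey et al. (2019). The Hermitian operator $B=\sum_kY_kg_k$ satisfies

$$
\langle i[V_a,B]\rangle=2\sum_k\langle X_kg_k^2\rangle=2\sum_k\langle r_kg_k^2\rangle\ge\frac{2u}{\kappa}. \tag{12}
$$

The Pauli strings in $B$ act on at most two sites. Those containing site $k$ have total absolute weight at most $2\sigma_k$.

Let $H$ be either $H_\theta$ or $H_{\theta'}$, and consider one of its terms, with coefficient $c$ and support $\Lambda$. In its double commutator with $B$, the first string must meet $\Lambda$, and the second must meet $\Lambda$ or the first string. The norm of this double commutator is therefore at most

$$
16|c|\Big[\Big(\sum_{i\in\Lambda}\sigma_i\Big)^2+\sum_{i\in\Lambda}\sum_{j\ne i}|a_{ij}|\sigma_j\Big]
\le16|c|\sum_{i\in\Lambda}\Big[2\sigma_i^2+\sum_{j\ne i}|a_{ij}|\sigma_j\Big].
$$

The terms containing a given site have total weight at most $1+\lambda\le\kappa$. Also, $\sum_{i\ne j}|a_{ij}|\sigma_j\le v$. Thus $\|[B,[B,H]]\|\le48\kappa v$.

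Use $e^{itB}\psi_{\bar\theta}$ as a trial state for $H_\theta=H_{\bar\theta}-V_a/2$, and $e^{-itB}\psi_{\bar\theta}$ for $H_{\theta'}=H_{\bar\theta}+V_a/2$. Since $\langle[H_{\bar\theta},B]\rangle=0$, Taylor's theorem and Eq. (12) give, for $t\ge0$,

$$
E(\theta)+E(\theta')\le2E(\bar\theta)-\frac{2ut}{\kappa}+48\kappa vt^2 .
$$

Minimizing over $t$ proves Eq. (10). ∎

**Learning every coupling.** The following bound does not depend on the number of unknown parameters.

**Theorem 1.** *There is a constant $C$, depending only on $\kappa$, such that for all $n,N,D\ge1$,*

$$
\bar w\le\min\Big\{2\eta+\frac{2\lambda}{\sqrt N},\ \ 4\eta+C\Big(\frac{\tau_D}{\sqrt N}+\frac{D^4}{N}\Big)\Big\}. \tag{13}
$$

*Proof.* The components of $a$ are bounded by $2J_{kk}$ and $2J_{jk}$, so $\mathbb E|a\cdot\xi|\le2\lambda n/\sqrt N$. Equation (9) gives the first bound.

For the second, apply Lemma 3 with $\theta'=\hat\theta$, and abbreviate $\tau=\tau_D$. (If $\hat\theta=\theta$, put $u=0$.) Equation (11) gives $\sigma_k\le3\kappa D\sqrt{u_k}+4\tau$, and hence

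$$
v\le18\kappa^2D^2u+32\tau^2n .
$$

If $D^2u>\tau^2n$, then $v\le50\kappa^2D^2u$, and Eqs. (9) and (10) imply $u\le2400\kappa^5D^2Q$. In either case,

$$
\sqrt u\le\frac{\tau\sqrt n}{D}+49\kappa^{5/2}D\sqrt Q . \tag{14}
$$

Put $\zeta_{jk}=|\xi_k|+|\xi_{jk}|$, and define

$$
\Xi^2=\sum_k\Big(|\xi_k|+\kappa\sum_{j\in\mathcal N_k}\zeta_{jk}\Big)^2,\qquad
\Xi'=2\sum_k\sum_{j\notin\mathcal N_k\cup\{k\}}J_{jk}\zeta_{jk}.
$$

Equation (11) and Cauchy–Schwarz give

$$
a\cdot\xi\le\sum_k\Big[\sqrt{u_k}\,|\xi_k|+\sum_{j\ne k}|a_{jk}|\zeta_{jk}\Big]\le\Xi\sqrt u+\Xi' .
$$

Insert this and Eq. (14) into Eq. (9). Using $c\sqrt Q\le(Q+c^2)/2$, we find

$$
Q\le4\eta n+2\Xi'+\frac{2\tau\sqrt n}{D}\,\Xi+2401\kappa^5D^2\Xi^2 .
$$

By Minkowski's inequality, $\mathbb E\,\Xi^2\le9\kappa^2D^2n/N$, and $\mathbb E\,\Xi'\le4\tau n/\sqrt N$. Taking expectations completes the proof. ∎

**Learning from one snapshot.** Classical Ising models with few parameters can be learned from a single sample (Chatterjee, 2007; Dagan et al., 2021). We now show this for quantum ground states.

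Suppose that all differences of points of $\Theta$ lie in a linear space $\mathcal W$ of dimension $P$. Call $\mathcal W$ *$D$-regular* if

$$
\sum_{j\ne k}|a_{jk}|\le D\max_{j\ne k}|a_{jk}|\qquad\text{for all }a\in\mathcal W\text{ and all }k .
$$

This holds on any graph of degree at most $D$. It also holds, with $D$ independent of $n$, for a fixed van der Waals profile on a lattice with unknown overall strength and unknown detunings. We write $|a|$ for the Euclidean norm of the full coupling vector.

**Theorem 2.** *Let $\mathcal W$ be $D$-regular. There is a constant $C$, depending only on $\kappa$ and $D$, such that for every $N\ge1$,*

$$
\mathbb E\,|\hat\theta-\theta|^2\le C\Big(\frac PN+\eta n\Big). \tag{15}
$$

*If $\eta=0$, then also $\bar w\le CP/(N\sqrt n)$.*

Since $|\cdot|^2$ sums over all sites, one ground-state snapshot determines a uniform detuning and a uniform interaction strength to accuracy $\mathcal O(n^{-1/2})$.

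*Proof.* Regularity and Eq. (11) give $v\le9\kappa^2D^2u$. Regularity also gives $|a|^2\le v\le4D^2|a|^2$. The right side of Eq. (10) is therefore at least $\gamma|a|^2$, where $\gamma=(3888\kappa^7D^4)^{-1}$. Since $E$ is continuous, $E(\theta')+2\gamma|\theta'|^2$ is concave on $\Theta$.

For $a\in\Theta-\theta$ and $y\in\mathcal W$, define

$$
U(a,y)=E(\theta+a)-E(\theta)-a\cdot y,\qquad F(y)=\max_aU(a,y),
$$

and let $a(y)$ be the maximizer. Strong concavity gives $F(y)-U(a,y)\ge2\gamma|a-a(y)|^2$. Choosing $a=0$ and $a=a(x)$, respectively, yields

$$
F(y)\ge2\gamma|a(y)|^2, \tag{16}
$$

$$
U(a(y),x)\ge F(x)+2\gamma|a(y)-a(x)|^2+\big(a(y)-a(x)\big)\cdot(y-x)\ge F(x)-\frac{|y-x|^2}{8\gamma}. \tag{17}
$$

Let $x$ now be the orthogonal projection of $\hat\mu$ onto $\mathcal W$, so that $\hat\theta-\theta=a(x)$. We regard $x$ as a diagonal operator on $N$ copies of the system. The operator $\mathcal H=\sum_{m=1}^N[H_\theta^{(m)}-E(\theta)]$ satisfies

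$$
\mathcal H\ge N\,U(a,x)\qquad\text{for each fixed }a, \tag{18}
$$

because $H_{\theta+a}\ge E(\theta+a)$.

To allow $a$ to depend on the data, we use the localization method for Schrödinger operators (see Simon, 1983). Introduce the diagonal operators

$$
G_y=(2\pi\omega^2)^{-P/4}\,e^{-|y-x|^2/(4\omega^2)},\qquad\int G_y^2\,dy=1 .
$$

They describe a weak measurement of $x$, which enters only the proof. If flipping spin $l$ of the $nN$ spins changes $x$ by $\Delta_lx$, a Gaussian integration gives

$$
\int G_y\mathcal HG_y\,dy=\mathcal H+\sum_lX_l\Big(1-e^{-|\Delta_lx|^2/(8\omega^2)}\Big).
$$

Take an orthonormal basis $e_1,\dots,e_P$ of $\mathcal W$. Flipping site $k$ in one copy changes $x\cdot e_i$ by at most $2\sigma_k(e_i)/N$. Hence $\sum_l\max|\Delta_lx|^2\le16D^2P/N$, and the correction to $\mathcal H$ has norm at most $2D^2P/(N\omega^2)$.

Under the integral, apply Eq. (18) with $a=a(y)$, followed by Eq. (17). Taking the expectation in $\rho^{\otimes N}$ gives

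$$
N\eta n+\frac{2D^2P}{N\omega^2}\ge N\Big(\mathbb EF(x)-\frac{P\omega^2}{8\gamma}\Big).
$$

With $\omega^2=4D\sqrt\gamma/N$, this becomes $\mathbb EF(x)\le\eta n+DP/(N\sqrt\gamma)$. Equation (16) now proves Eq. (15).

Finally, let $\eta=0$ and let $\Pi$ project onto $\mathcal W$. Equation (9) gives $Q\le|\hat\theta-\theta|\,|\Pi\xi|$. Since $\|V_{e_i}\|^2\le n\,v(e_i)\le4D^2n$, we have $\mathbb E|\Pi\xi|^2\le4D^2nP/N$. Cauchy–Schwarz and Eq. (15) then give $\mathbb EQ\le CP\sqrt n/N$. ∎

### 2.4 Quantum state tomography

We now combine training and evaluation by cross-fitting, a device from debiased machine learning (Chernozhukov et al., 2018). For an even number $M$ of snapshots, the protocol is:

1. Divide the snapshots into two halves of size $N=M/2$.
2. Minimize Eq. (8) on each half, obtaining model ground states $\varphi_1$ and $\varphi_2$.
3. Evaluate $O_{\varphi_1}$ on the second half and $O_{\varphi_2}$ on the first. Let $\widehat O$ be the mean of these $M$ numbers.

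The first two steps do not depend on $O$.

**Theorem 3 (main result).** *Let $O$ be real and supported on $S$. Let $K$ be as in Lemma 2, and put $w_S=\sum_{k\in S}w_k$. Then*

$$
\mathbb E\,|\widehat O-\operatorname{tr}\rho O|\le\sqrt{\frac{\mathrm{Var}_\rho(O)}{M}}+K\Big(w_S+5\sqrt{\frac{w_S}{M}}\Big). \tag{19}
$$

*For the ground state, Eq. (1) holds with $\mathcal Y=O_{\psi_\theta}-\langle O\rangle$ and*

$$
\mathbb E|R|\le K\Big(w_S+3\sqrt{\frac{w_S}{M}}\Big). \tag{20}
$$

*The nonnegative weights $w_k$ are the same for all observables. Their mean obeys Theorems 1 and 2 with $N=M/2$.*

*Proof.* Write $\psi=\psi_\theta$, $\mathcal Y=O_\psi-\mathbb E_pO_\psi$, and $A_i=O_{\varphi_i}-O_\psi$. Then

$$
\widehat O-\operatorname{tr}\rho O=\frac1M\sum_m\mathcal Y(z_m)+\frac12\sum_{i=1}^2(b_i+f_i),
$$

where

$$
b_i=\operatorname{tr}\rho\,(O_{\varphi_i}-O),\qquad
f_i=\frac2M\sum_{m\notin\text{half }i}\big[A_i(z_m)-\mathbb E_pA_i\big].
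$$

Lemmas 1 and 2 give $\mathbb E|b_i|\le Kw_S$.

Next, $A_i=\Gamma_{\varphi_i}-\Gamma_\psi$, with $\Gamma$ as in Lemma 2. Therefore

$$
\mathbb E_pA_i^2\le2\operatorname{tr}\rho\Gamma_{\varphi_i}^2+2\operatorname{tr}\rho\Gamma_\psi^2\le4K^2\sum_{k\in S}\big[\delta_k(\varphi_i)+\delta_k(\psi)\big].
$$

Conditional on half $i$, the summands of $f_i$ are independent and centered. Hence $\mathbb E|f_i|\le K\sqrt{8w_S/M}$, which proves the bound on the remainder.

The triangle inequality in the Hilbert–Schmidt norm gives

$$
(\mathbb E\,\mathcal Y^2)^{1/2}\le\big\|(O_\psi-\operatorname{tr}\rho O)\rho^{1/2}\big\|_2\le\mathrm{Var}_\rho(O)^{1/2}+K\sqrt{2w_S}.
$$

Since $\sqrt8+\sqrt2<5$, Eq. (19) follows. For the ground state, $p=\psi^2$. Thus $\mathbb E_pO_\psi=\langle O\rangle$ and $\mathbb E_pO_\psi^2=\|O\psi\|^2=\langle O^2\rangle$, which gives the exact variance in Eq. (1). ∎

**Averaging over positions.** Consider a list of observables of bounded weight and norm. Suppose that each site belongs to at most a fraction $b/n$ of their supports, with $b$ fixed. Examples are all translates of a local operator, or all correlators $X_jX_k$ at arbitrary distances.

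The mean of $w_S$ over the list is at most $b\bar w$. By Jensen's inequality, the mean remainder is $\mathcal O(\bar w+\sqrt{\bar w/M})$. The rows of Table 1 follow in order:

- In general, use the first bound in Eq. (13).
- For van der Waals decay in two dimensions, $\tau_D=\mathcal O(D^{-2})$. Choose $D=\lceil M^{1/12}\rceil$.
- For bounded degree, $\tau_D=0$ for a fixed $D$.
- For a fixed number of parameters, use Theorem 2.

More generally, the remainder is $o(M^{-1/2})$ whenever $\tau_D\to0$ uniformly in $n$. Expanding in Pauli strings shows that $\mathcal O(\varepsilon^{-2})$ snapshots give the ground state's reduced density matrices of fixed size, with mean trace-norm error $\varepsilon$.

For translation-invariant families on a torus, all $w_k$ are equal, so the bounds hold at every position. Theorem 2 also applies with $M=2$. For a homogeneous array, two snapshots therefore estimate a spatial average $\bar O$ of local observables with expected error at most $\sqrt{\mathrm{Var}(\bar O)/2}+\mathcal O(n^{-1/4})$.

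**Optimality.** The ground state of one spin with $H=-X+(\tan\alpha)Z$ has $\langle X\rangle=\cos\alpha$. Its quantum Fisher information for $\alpha$ is one. The quantum Cramér–Rao bound (Braunstein and Caves, 1994) for estimating $\langle X\rangle$ is thus $\sin^2\!\alpha/M=\mathrm{Var}(X)/M$. This is the leading variance in Eq. (1).

The rate is also optimal for biased estimators and joint measurements. Take two angles that are bounded away from zero and differ by $c/\sqrt M$, with $c$ small. The squared overlap of their $M$-copy states is at least $1-c^2/4$, so their trace distance is at most $c/2$. Their values of $\langle X\rangle$ differ by order $M^{-1/2}$, and any estimator has expected error of that order for one of them.

Choosing between the two angles independently at each site gives the same lower bound for the site average. Using $P$ equal groups of spins, with angle differences $c\sqrt{P/(nN)}$, shows likewise that the term $P/N$ in Eq. (15) cannot be improved.

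**Positivity alone is insufficient.** Let $g$ be a uniformly random $\pm1$ function on configurations with $\sum_zg(z)=0$, and let $\varphi(z)\propto2+g(z)$. This state is positive and has ratios at most $3$. Its mean value of $\langle X_k\rangle$ is below $4/5$, compared with $1$ for $|+\rangle^{\otimes n}$.

For both states, $M$ snapshots are distinct with probability at least $1-M^22^{-n}$. After averaging over $g$, distinct snapshots are uniformly distributed in both cases. A small constant error therefore requires $\Omega(2^{n/2})$ snapshots. The Hamiltonian structure used in Eq. (7) is what removes this exponential cost.

## 3 Experimental implementation

The theorems assume only a bound on the energy of $\rho$. We now use this freedom to account for experimental errors and to reduce the classical computation.

### 3.1 State preparation

Any preparation error enters the weights $w_k$ through $\eta$. By Eqs. (13) and (19), the mean error is $\mathcal O(\eta+M^{-1/2})$.

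A thermal state at temperature $T$ has $\eta\le T\ln2$, because its free energy is at most $E(\theta)$ and its entropy is at most $n\ln2$. An unmodeled term of norm $\beta n$ in the Hamiltonian, such as an inhomogeneous drive, increases $\eta$ by at most $2\beta$.

The linear dependence on $\eta$ is unavoidable. For $H=-\sum_kX_k$, the state $\bigotimes_k[1+(1-\eta)X_k]/2$ has excess energy $\eta$ per site and the same snapshot distribution as the ground state. Yet every $\langle X_k\rangle$ differs from its ground-state value by $\eta$.

### 3.2 Imaging

Suppose that sites are misread independently, each with probability at most $f$, possibly depending on the occupation. This is equivalent to a channel that leaves each spin untouched with probability $1-f$, and otherwise measures it and possibly flips it.

Such a channel changes the expectation of an $s$-site observable by at most $2sf\|O\|$. It therefore raises $\eta$ by at most $2\kappa f$. Applying Theorem 3 to the output of the channel gives a mean error $\mathcal O(\eta+f+M^{-1/2})$ with respect to the original state. The error rates need not be calibrated.

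### 3.3 Classical post-processing

Evaluating Eq. (8) on the whole array requires its ground-state energy, which is costly in general. On a lattice, blocks of fixed size suffice.

Let the sites form a box in $\mathbb Z^d$, with $J_{jk}=\mathcal O(|j-k|^{-\nu})$ and $\nu>d+1$. This includes van der Waals interactions for $d\le3$. Partition the box into blocks of side at most $\ell$. At most $n|x|_1/\ell$ pairs with displacement $x$ join different blocks. The interactions between blocks thus have total norm $\mathcal O(n/\ell)$.

Take for $\Theta$ all couplings allowed by the bounds $J$, with those between blocks set to zero. Relative to the truncated true Hamiltonian, $\rho$ has excess energy $\eta+\mathcal O(1/\ell)$ per site. Theorems 1 and 3 apply, and the choices $\ell=\mathcal O(1/\varepsilon)$ and $M=\mathcal O(\varepsilon^{-2})$ give mean error $\mathcal O(\varepsilon+\eta)$. This includes correlators between different blocks, since Lemma 2 places no restriction on the shape of $S$.

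The loss now separates into one convex problem per block, with $\mathcal O(\ell^{2d})$ variables. Its values and gradients come from diagonalizing a matrix of dimension at most $2^{\ell^d}$. Solving it to accuracy $\varepsilon$ per site, for example by the ellipsoid method, adds only $\varepsilon n$ to the right side of Eq. (9). Counting diagonalization as polynomial in the matrix dimension, the total training time is

$$
n\,\exp\!\big[\mathcal O(\varepsilon^{-d})\big].
$$

## 4 Discussion and Outlook

For ground states of uniformly driven Rydberg arrays, inferring a few-body observable from occupation snapshots loses no precision at leading order, on average over positions. This holds through continuous and first-order transitions, and in frustrated or disordered systems. The learned wave function supplies only amplitude ratios, while the measured snapshots supply the statistical weights. An error in the model's phase or long-distance correlations therefore does not spoil the estimate.

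Lemma 2 applies equally to a neural quantum state with bounded ratios. Its total mismatch is its expected exponential loss minus a constant independent of the model. A network whose expected loss is no larger than that of $\psi_{\hat\theta}$ thus inherits the same bound on the mean bias. This suggests training networks on the exponential loss and evaluating Eq. (4) on held-out snapshots.

Several limitations remain. The constants are large and have not been optimized, and the remainder grows exponentially with the weight of the observable. For inhomogeneous systems, the size-independent bounds are averages over positions. At a prescribed position we have only $w_S\le n\bar w$. The block algorithm is exponential in $1/\varepsilon^d$, and retaining the exact leading variance with it requires $\ell\gg\sqrt M$. Finally, the proofs use a transverse field on every site and do not cover the Bose- or Fermi-Hubbard models. Whether logarithmically many snapshots suffice at every position of a gapless array is left open.
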